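\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\QS}{\widetilde{\mbox{QS}}\widetilde{\mbox{EA}}}
\newcommand{\CS}{\widetilde{\mbox{CS}}\widetilde{\mbox{SRA}}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity Theorem for Erasure-prone Quantum Storage
with Erasure-prone Entanglement Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum message is stored in $N$ systems with the help of $N_B$ maximally
entangled pairs, and must survive as long as $K$ storage systems and $K_B$ of the
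decoder's halves of the pairs remain. Sun and Jafar determined the capacity of
this problem, and of a classical counterpart, outside one parameter range, where
they gave inner and outer bounds. We give a short, self-contained proof of their
whole theorem. A single chain-rule inequality yields both converse bounds, for
both problems. Achievability needs one Cauchy-matrix code, a linear form of
teleportation, and a concatenation that converts any linear code for perfect
assistance into a code for erasure-prone assistance. Each is verified in a few
lines. A separate short argument, which the proof of their theorem does not use,
shows that their inner bound is tight in the remaining range, as they
conjectured. Thus the classical and quantum capacity regions coincide for all
parameters.
\end{abstract}

\section{Introduction}
Entanglement shared in advance between an encoder and a decoder enlarges the
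quantum message that can be protected against erasures \cite{BDH}. It even makes
storage possible when most of the storage systems are lost, which the no-cloning
theorem would otherwise forbid. For perfect entanglement assistance (EA), Grassl,
Huber and Winter \cite{GHW} bounded the tradeoff between message size and
entanglement. One corner of their region is attained by Grassl's teleportation
scheme \cite{Grassl}.

The decoder's share of the entanglement must also be stored, and it too can fail.
Codes for imperfect EA were studied by Lai and Brun \cite{LaiBrun}. Sun and Jafar
\cite{SJ} posed the capacity question for erasure-prone quantum storage with
erasure-prone EA, denoted $\QS$. They paired it with a problem $\CS$ of secure
classical storage with shared-randomness assistance. Their main theorem
(Theorem~\ref{thm:main} below) gives the capacity of both problems, except for
intermediate amounts of assistance when most storage systems are erased.

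The proof in \cite{SJ}, the only one we know of, designs a separate code for each
of three extreme points and verifies each by an entropy calculation. One of these
codes also needs the duality of generalized Reed--Solomon codes and a rank lemma.
The unassisted code and the quantum decoder are taken from \cite{SJ0}, and a
change-of-alphabet lemma supports the convexity argument. The two converse bounds
are derived separately, first classically and then for quantum systems, one of
them through a cyclic covering lemma.

Two observations shorten the proof.
\begin{enumerate}
\item The two converse bounds are one inequality. The message size is controlled
by a single conditional mutual information between some storage systems and some
assistance systems. Bounding this quantity by the size of one argument gives the
first bound, and by the size of the other gives the second.
\item The difficult regime reduces to perfect assistance. Divide every storage
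system into $N_B$ slots, and run a perfect-assistance code in slot $t$ using only
the $t$-th assistance system. Losing that system then erases just one symbol of an
outer code. Both difficult extreme points come from this one concatenation.
\end{enumerate}
The inequality of the first observation is also the starting point for the
converse bound conjectured in \cite{SJ} (Theorem~\ref{thm:tight}). We use only
standard entropy inequalities and the basic property of Cauchy matrices. No lemma
of \cite{SJ,SJ0,GHW} is assumed.

\subsection{Notation}
Write $[i:j]=\{i,\dots,j\}$, $[n]=[1:n]$ and $B_{\cI}=(B_t:t\in\cI)$.
Juxtaposition denotes joint systems or joint random variables. The integers
$N,N_B\ge1$, $0\le K\le N$ and $0\le K_B\le N_B$ are the problem parameters, and
\begin{equation}
M=N-K,\qquad M_B=N_B-K_B,\qquad m=\min(K,M),\qquad d=K_B-M_B .
\end{equation}
A \emph{pattern} is a pair $(\cK,\cK_B)$, where $\cK\subset[N]$ has size $K$ and
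$\cK_B\subset[N_B]$ has size $K_B$. These sets index the surviving systems. Their
complements $\cK^c$ and $\cK_B^c$ index the erased ones.

\section{Problem Statement}
\subsection{Preliminaries}
We use the following standard facts \cite{LiebRuskai,Wilde}. Shannon and von
Neumann entropies both satisfy the chain rule, data processing, and strong
subadditivity, $I(U;V\mid W)\ge0$. If $|V|$ is the alphabet size or dimension of
$V$, then
\begin{equation}\label{eq:dim}
I(U;V\mid W)\le c\log|V|,\qquad
c=\begin{cases}1&\text{for classical variables,}\\
2&\text{for quantum systems.}\end{cases}
\end{equation}
Weak monotonicity, $H(UW)+H(VW)\ge H(U)+H(V)$ for disjoint quantum systems
$U,V,W$, is needed only for Theorem~\ref{thm:tight}.

A Cauchy matrix over $\F$ has entries $1/(\alpha_i-\beta_j)$, with all
$\alpha_i,\beta_j$ distinct. It exists whenever $q$ is at least the number of rows
plus the number of columns, and all its square submatrices are invertible
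\cite{MS}.

\subsection{Problem Formulation: $\QS(N,K,N_B,K_B)$}
A scheme chooses integers $q\ge2$ and $\kappa\ge1$. The message $Q_0$ has dimension
$q^{\kappa\lambda_0}$ and is purified by a reference $R$. Independently of $RQ_0$,
there are $N_B$ independent maximally entangled pairs $A_tB_t$, each half having
dimension $q^{\kappa\lambda_B}$. The encoder is a quantum channel from
$Q_0A_{[N_B]}$ to storage systems $Q_1,\dots,Q_N$, each of dimension $q^\kappa$. The
scheme is feasible if, for every pattern, there is a channel from
$Q_{\cK}B_{\cK_B}$ to a system $\widehat Q_0$ that leaves $R\widehat Q_0$ in the
initial state of $RQ_0$, whichever pure state that was.

\subsection{Problem Formulation: $\CS(N,K,N_B,K_B)$}
The message $Y_0$ is uniform on $q^{\kappa\lambda_0}$ values, and each shared
variable $B_t$, $t\in[N_B]$, is uniform on $q^{\kappa\lambda_B}$ values. The encoder
also has local randomness $Z$. All these variables are independent. From them the
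encoder computes $Y_1,\dots,Y_N$, each in an alphabet of size $q^\kappa$. The scheme
is feasible if, for every pattern,
\begin{equation}\label{eq:classical}
H(Y_0\mid Y_{\cK}B_{\cK_B})=0,\qquad
I(Y_0;Y_{\cK^c}B_{\cK_B^c})=0,\qquad
H(B_{[N_B]}\mid Y_{[N]})=0 .
\end{equation}
These conditions are called decodability, security and randomness recovery.

In either problem, $(\lambda_0,\lambda_B)\in\mathbb{R}_{\ge0}^2$ is
\emph{achievable} if some feasible scheme has message size at least $\lambda_0$ and
assistance size at most $\lambda_B$. The closures of the achievable sets are the
capacity regions, $\cC_Q$ for $\QS$ and $\cC$ for $\CS$.

\section{Results}
\subsection{Capacity Characterizations}
Consider the subsets of $\mathbb{R}^2_{\ge0}$ given by
\begin{align}
\cR_{cut}:\quad \lambda_0&\le \max(2K-N,0)+\lambda_B\max(2K_B-N_B,0)
   =K-m+\max(d,0)\lambda_B,\\
\cR_\infty:\quad \lambda_0&\le \min(N,2K)-\min(N-K,K)\frac{N_B}{K_B}
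   =K-m+\frac{dm}{K_B},\\
\cR_1:\quad \lambda_0&\le Kd\,\frac{N-2K+N_B\lambda_B}{2K_B(N-2K)+KN_B}.
\end{align}

\begin{theorem}[Sun and Jafar {\cite[Theorem 1]{SJ}}]\label{thm:main}
Let $\mathcal{X}$ be either $\cC_Q$ or $\cC$.
\begin{enumerate}
\item[] \textbf{Case 1.} If $K_B/N_B\le1/2$, then $\mathcal{X}=\cR_{cut}$.
\item[] \textbf{Case 2.} If $K_B/N_B>1/2$ and $K/N\ge1/2$, then
$\mathcal{X}=\cR_{cut}\cap\cR_\infty$.
\item[] \textbf{Case 3.} If $K_B/N_B>1/2$ and $K/N<1/2$, then
$\cR_{cut}\cap\cR_\infty\cap\cR_1\subset\mathcal{X}\subset\cR_{cut}\cap\cR_\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tight}
In Case 3, $\cC_Q=\cC=\cR_{cut}\cap\cR_\infty\cap\cR_1$.
\end{theorem}

Sections~\ref{sec:css} and \ref{sec:main} contain the entire proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:tight} is proved in
Section~\ref{sec:tight}. The arguments relate to earlier work as follows.
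\begin{enumerate}
\item Converse: Conditioning on independent assistance systems and averaging over
their subsets is the approach of \cite{SJ}. We carry out the averaging by the
ordered chain rule familiar from proofs of the inequalities of Han and Shearer
\cite{Han,MT}. Leaving the resulting mutual information unestimated until the
last step merges the two bounds.
\item Component codes: Lemma~\ref{lem:cauchy} is the Case 2 code of \cite{SJ} with
local randomness added, so that it includes the unassisted code. It is a form of
ramp secret sharing \cite{BM}. The second code of Lemma~\ref{lem:perfect} is the
linear version, given in \cite{SJ}, of the teleportation scheme of \cite{Grassl}.
Space sharing for such problems is used in \cite{SJ,Yao}.
\item Concatenation: Assisted codes have been concatenated before \cite{Fan}. With
our first inner code, Lemma~\ref{lem:concat} produces the same layout as the code
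of \cite{SJ} for large $\lambda_B$. Our contribution is to recognize this layout as
a general reduction to $N_B=K_B=1$. It can then be verified one layer at a time,
and it supplies the other extreme point of Case 3 as well.
\item Tightness: Theorem~\ref{thm:tight} was conjectured in \cite{SJ}. For quantum
storage with $N_B=K_B=1$, the bound $\cR_1$ is in \cite[Theorem 6]{GHW}. From that
paper we borrow the use of averaged subset entropies, and of weak monotonicity on
two disjoint blocks.
\end{enumerate}

\subsection{Linear Codes for Both Problems}
\begin{definition}\label{def:code}
A \emph{code of size $(\kappa,k,e)$} for $(N,K,N_B,K_B)$ is an injective
$\F$-linear map $(a,b,z)\mapsto y$. Here $a\in\F^k$ is the message,
$b=(b_1,\dots,b_{N_B})$ with $b_t\in\F^e$ is the assistance, $z\in\F^\ell$ for some
$\ell\ge0$ is local randomness, and $y=(y_1,\dots,y_N)$ with $y_n\in\F^\kappa$ is the
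storage. For every pattern we require:
\begin{enumerate}
\item[(D)] $(y_{\cK},b_{\cK_B})$ determines $a$;
\item[(S)] for every $a$, some choice of $(b,z)$ gives $y_{\cK^c}=0$ and
$b_{\cK_B^c}=0$.
\end{enumerate}
The \emph{rate} of the code is $(k/\kappa,\,e/\kappa)$.
\end{definition}

\begin{lemma}\label{lem:css}
The rate of a code is achievable for both $\CS$ and $\QS$.
\end{lemma}
This is the CSS translation of \cite[Theorem 2]{SJ}, which builds on
\cite{CS,Steane,Smith,SJ0}. Stating security in the form (S) gives an explicit
quantum decoder, and removes all entropy calculations from the constructions.

\section{Example}
The following example illustrates the concatenation and is not needed in the
proofs. Let $(N,K,N_B,K_B)=(3,1,3,2)$. With a $6\times6$ Cauchy matrix ${\bf G}$,
form
\[
(v_1,v_2,v_3)=(a_1,a_2,a_3,b'_1,b'_2,b'_3)\,{\bf G},\qquad v_t\in\F^2,
\]
where $b'_t$ is one symbol of $b_t$. Any two of the pairs $(v_t,b'_t)$ determine the
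message. Each symbol $v$ of $v_t$ is now spread over the three storage systems in
one of two ways:
\[
\begin{array}{c|ccc}
 & y_1 & y_2 & y_3\\ \hline
\text{I} & v+s_1 & v+s_2 & v+s_1+s_2\\
\text{II} & (v+s_1,\ v+z_1) & (v+s_1,\ v+z_2) & (v+s_1,\ v+z_1+z_2)
\end{array}
\]
The $s_i$ are fresh symbols of $b_t$, and the $z_i$ are fresh local randomness.
Either way, one storage system and $b_t$ together give $v_t$. Choice I has size
$(6,3,5)$ and rate $(1/2,5/6)$. Choice II has size $(12,3,3)$ and rate $(1/4,1/4)$.
These are the two nonzero extreme points for this setting.

\section{Proof of Lemma \ref{lem:css}}\label{sec:css}
Let $C_a$ be the set of words $(y,b)$ that arise from the message $a$. It is a
coset of the subspace $C_0$. Fix a pattern and write each word as $(u,w)$, with $u$
the surviving part and $w$ the erased part. By (D), there is a function $D$ with
$D(u)=a$ for all $(u,w)\in C_a$; define it arbitrarily on other values of $u$. By
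(S), for each $a$ there is a $u_a$ with
\begin{equation}\label{eq:coset}
C_a=C_0+(u_a,0).
\end{equation}

\emph{Classical scheme.} Draw $b$ and $z$ uniformly. Given $a$, the word is uniform
on $C_a$, so by \eqref{eq:coset} the distribution of $w$ does not depend on $a$.
This is security. Decodability is (D), and randomness recovery follows from
injectivity.

\emph{Quantum scheme.} Encode by
$\ket{a}_{Q_0}\ket{b}_{A}\mapsto q^{-\ell/2}\sum_z\ket{y(a,b,z)}$, which is an
isometry by injectivity. On input $\ket a$, it leaves $Q_{[N]}B_{[N_B]}$ in the
uniform superposition $\ket{C_a}$ of the words of $C_a$. The decoder applies
\[
\ket{u}\mapsto\ket{D(u)}_{\widehat Q_0}\ket{u-u_{D(u)}}
\]
to the surviving systems. This map is injective on basis labels, so it is an
isometry. By \eqref{eq:coset}, it sends $\ket{C_a}$ to
$\ket{a}_{\widehat Q_0}\ket{C_0}$. The second factor is the same for all $a$, so by
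linearity every state of $RQ_0$ is restored on $R\widehat Q_0$. \hfill\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Converse Proof}\label{sec:converse}
The right-hand side of each bound is continuous and nondecreasing in $\lambda_B$.
It is therefore enough to prove the bounds for the sizes $(\lambda_0,\lambda_B)$ of
a feasible scheme. Measure entropy in units of $\kappa\log q$.

In the classical problem put $(X,S_n,c)=(Y_0,Y_n,1)$. In the quantum problem put
$(X,S_n,c)=(R,Q_n,2)$, take $RQ_0$ maximally entangled, and evaluate entropies after
encoding. In both problems $X,B_1,\dots,B_{N_B}$ are independent, and every pattern
satisfies
\begin{equation}\label{eq:facts}
I(X;S_{\cK}B_{\cK_B})\ge c\lambda_0,\qquad I(X;S_{\cK^c}B_{\cK_B^c})=0 .
\end{equation}
Classically these statements are part of the formulation. In the quantum problem,
independence holds because the encoder does not act on $RB_{[N_B]}$. The inequality
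is data processing through the decoder. For the equality, note that
$R\widehat Q_0$ is pure, hence in a product state with the erased systems, and that
decoding does not change the joint state of $R$ and the erased systems.

Fix $\cK$, and let $W$ consist of $m$ of the systems in $S_{\cK}$. By the chain rule
and \eqref{eq:dim}, the other $K-m$ systems contribute at most $c(K-m)$ to the first
mutual information in \eqref{eq:facts}. Since $m\le M$, the systems in $W$ can all
be erased together. Hence
\begin{align}
I(X;WB_{\cJ})&\ge c(\lambda_0-K+m) &&\text{if }|\cJ|=K_B,\label{eq:big}\\
I(X;WB_{\cJ})&=0 &&\text{if }|\cJ|\le M_B.\label{eq:small}
\end{align}
In Case 1 we have $K_B\le M_B$, so these two relations give $\lambda_0\le K-m$, which
is $\cR_{cut}$.

In Cases 2 and 3 we have $0<d\le K_B$. Put $\cJ=[M_B]$ and $\cT=[M_B+1:N_B]$, so
that $|\cT|=K_B$. Define
\[
\delta_t=I(B_t;W\mid XB_{[t-1]}),\qquad
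\Delta=\sum_{t\in\cT}\delta_t=I(B_{\cT};W\mid XB_{\cJ}).
\]
By independence, $\delta_t=I(B_t;XWB_{[t-1]})$. Let $\cI\subset\cT$ index the $d$
smallest of the $\delta_t$, $t\in\cT$. Then $|\cJ\cup\cI|=K_B$, and
\begin{equation}\label{eq:key}
c(\lambda_0-K+m)\le I(X;B_{\cI}\mid WB_{\cJ})
=\sum_{t\in\cI}I\big(X;B_t\mid WB_{\cJ}B_{\cI\cap[t-1]}\big)
\le\sum_{t\in\cI}\delta_t\le\frac{d}{K_B}\,\Delta .
\end{equation}
The first step combines \eqref{eq:big} and \eqref{eq:small}. The third holds because
$\cJ\cup(\cI\cap[t-1])\subset[t-1]$, so each summand is at most
$I(B_t;XWB_{[t-1]})$.

Now apply \eqref{eq:dim} to $\Delta$. The size of $B_{\cT}$ gives
$\Delta\le cK_B\lambda_B$, and \eqref{eq:key} becomes $\cR_{cut}$. The size of $W$
gives $\Delta\le cm$, and \eqref{eq:key} becomes $\cR_\infty$.

\subsection{Achievability Proof}
If $K=0$, the converse leaves only $\lambda_0=0$, so assume $K\ge1$. Fix a prime
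$q\ge2N_B\max(N,N_B)$, which is large enough for every Cauchy matrix that we
actually use.

Two codes placed side by side form a code whose size is the sum of their sizes. By
taking suitable numbers of copies, we obtain every rational convex combination of
their rates. So by Lemma~\ref{lem:css}, both capacity regions contain the segment
between the rates of any two codes.

\subsubsection{Component codes}
\begin{lemma}\label{lem:cauchy}
Let $\kappa\ge1$ and $e\ge0$ be integers with $q\ge 2N\kappa$. If
$k=(K-M)\kappa+de$ and $\ell=M\kappa-K_Be$ are nonnegative, then there is a code of
size $(\kappa,k,e)$.
\end{lemma}
\begin{proof}
Let $y=(a,b,z){\bf G}$ with $z\in\F^\ell$ and ${\bf G}$ a Cauchy matrix. It has
$k+N_Be+\ell=N\kappa-\ell$ rows and $N\kappa$ columns, so the map is injective. For
(D), once $b_{\cK_B}$ is known, $y_{\cK}$ gives $K\kappa$ equations in
$k+M_Be+\ell=K\kappa$ unknowns. For (S), fix $a$ and set $b_{\cK_B^c}=0$. Then
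$y_{\cK^c}=0$ is a system of $M\kappa$ equations in $K_Be+\ell=M\kappa$ unknowns. Both
coefficient matrices are square submatrices of ${\bf G}$, hence invertible.
\end{proof}
The choices $(\kappa,e)=(1,0)$ and $(\kappa,e)=(K_B,M)$ give codes of sizes
\begin{align}
&(1,\ K-M,\ 0) &&\text{if }K\ge M,\label{eq:plain}\\
&(K_B,\ KK_B-MM_B,\ M) &&\text{if }K_B\ge1\text{ and }KK_B\ge MM_B.\label{eq:square}
\end{align}
The code \eqref{eq:square} has $\ell=0$.

\begin{lemma}\label{lem:perfect}
For $(N,K,1,1)$ there are codes of sizes $(1,K,M)$ and $(2,K,K)$.
\end{lemma}
\begin{proof}
The first is \eqref{eq:square}. For the second, split an $N\times N$ Cauchy matrix
into its first $K$ rows ${\bf G}_1$ and its last $M$ rows ${\bf G}_2$. For
$a,b\in\F^K$ and $z\in\F^M$, let $y_n$ consist of the $n$-th entries of the two
vectors
\[
(a+b){\bf G}_1,\qquad a{\bf G}_1+z{\bf G}_2 .
\]
Any $K$ entries of the first vector determine $a+b$, which gives (D). The whole
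second vector determines $(a,z)$, so the map is injective. For (S), take $b=-a$ and
choose $z$ to make the $M$ erased entries of the second vector zero.
\end{proof}

\subsubsection{Concatenation}
\begin{lemma}\label{lem:concat}
Let $d>0$. A code of size $(\kappa,k,e)$ for $(N,K,1,1)$, with $k\ge 1$, yields a
code of size
\[
(N_BK_B\kappa,\ \ dN_Bk,\ \ K_Be+M_Bk)
\]
for $(N,K,N_B,K_B)$.
\end{lemma}
\begin{proof}
For the parameters $(N_B,K_B,N_B,K_B)$, the code \eqref{eq:square} has size
$(K_B,dN_B,M_B)$, since $K_B^2-M_B^2=dN_B$. The \emph{outer code} consists of $k$
copies of it. It maps $(a,b'_1,\dots,b'_{N_B})$ to $(v_1,\dots,v_{N_B})$, where
$v_t\in\F^{K_Bk}$. For each $t\in[N_B]$, the $t$-th \emph{inner code} consists of
$K_B$ copies of the given code. It maps the message $v_t$, assistance $b''_t$ and
local randomness $z_t$ to $(y^t_1,\dots,y^t_N)$. Set
\[
b_t=(b'_t,b''_t),\qquad y_n=(y_n^1,\dots,y_n^{N_B}).
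\]
The size is as stated, and the map is injective because both layers are. Fix a
pattern $(\cK,\cK_B)$. We use the outer code with the pattern $(\cK_B,\cK_B)$.

(D): For each $t\in\cK_B$, the $t$-th inner code recovers $v_t$ from
$(y^t_{\cK},b''_t)$. The outer code then recovers $a$ from
$(v_{\cK_B},b'_{\cK_B})$.

(S): Given $a$, property (S) of the outer code provides $b'$ such that $v_t=0$ and
$b'_t=0$ for all $t\notin\cK_B$. For these $t$, set $b''_t=0$ and $z_t=0$, so that
$b_t=0$ and $y^t=0$. For $t\in\cK_B$, property (S) of the inner code provides
$(b''_t,z_t)$ with $y^t_{\cK^c}=0$.
\end{proof}

\subsubsection{The three cases}
The zero map is a code of size $(1,0,0)$. This code or \eqref{eq:plain} has rate
$P_0=(K-m,0)$, which settles Case 1.

In Case 2 we have $m=M$, and \eqref{eq:square} has rate
$(K-M+dM/K_B,\ M/K_B)$. The boundary of $\cR_{cut}$ runs from $P_0$ to this point,
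where it meets the horizontal boundary of $\cR_\infty$. This settles Case 2.

In Case 3, apply Lemma~\ref{lem:concat} to the codes of sizes $(2,K,K)$ and
$(1,K,M)$ from Lemma~\ref{lem:perfect}. The resulting rates are
\[
P_1=\Big(\frac{dK}{2K_B},\ \frac{K}{2K_B}\Big),\qquad
P_2=\Big(\frac{dK}{K_B},\ \frac{N-2K}{N_B}+\frac{K}{K_B}\Big).
\]
Substitution shows that $P_0=(0,0)$ and $P_1$ lie on the boundary line of
$\cR_{cut}$, that $P_1$ and $P_2$ lie on that of $\cR_1$, and that $P_2$ lies on that
of $\cR_\infty$. Hence every point of $\cR_{cut}\cap\cR_\infty\cap\cR_1$ is obtained
from a point of the segment $P_0P_1$ or $P_1P_2$ by decreasing $\lambda_0$ and
increasing $\lambda_B$. Theorem~\ref{thm:main} is proved. \hfill\qed

\section{Proof of Theorem \ref{thm:tight}}\label{sec:tight}
By Theorem~\ref{thm:main}, it remains to show that every feasible scheme in Case 3
lies in $\cR_1$. Keep the notation of Section~\ref{sec:converse}. Here $m=K<M$ and
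$d>0$, and we may again assume $K\ge1$. Put
\[
U=XB_{[N_B]},\qquad \theta=\frac{K_B\lambda_0}{d},
\]
so that $H(U)=\lambda_0+N_B\lambda_B$. Let $h_j$ and $g_j$ be the averages of
$H(S_{\mathcal L})$ and $H(S_{\mathcal L}\mid U)$ over the $j$-element subsets
$\mathcal L$ of $[N]$. Both sequences vanish at $j=0$. Both are concave, because
their increments are averaged conditional entropies of a single system, and these
are nonincreasing in $j$ by strong subadditivity.

Since $W=S_{\cK}$, inequality \eqref{eq:key} gives
$c\theta\le\Delta\le I(U;S_{\cK})$ for every $\cK$. Averaging gives
$g_K\le h_K-c\theta$, and so by concavity
\begin{equation}\label{eq:upper}
g_M\le\frac MK\,g_K\le\frac MK\,(h_K-c\theta).
\end{equation}
We claim the complementary bound
\begin{equation}\label{eq:lower}
H(U)+g_M\ge h_K+(2-c)\frac MK\,\theta .
\end{equation}

\subsection{Proof of \eqref{eq:lower} for Quantum Storage}
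Let $\cK_1,\cK_2\subset[N]$ be disjoint sets of size $K$. Weak monotonicity, with
common part $UQ_{[N]\setminus(\cK_1\cup\cK_2)}$, gives
\[
H(UQ_{\cK_1^c})+H(UQ_{\cK_2^c})\ge H(Q_{\cK_1})+H(Q_{\cK_2}).
\]
The average over all such pairs is \eqref{eq:lower} with $c=2$.

\subsection{Proof of \eqref{eq:lower} for Classical Storage}
Fix $\cK$. Put $V=Y_{\cK^c}$ and $\epsilon_t=H(B_t\mid VB_{[t-1]})$ for $t\in[K_B]$.
Now let $\cI\subset[K_B]$ index the $d$ smallest $\epsilon_t$, and let
$\cJ=[K_B]\setminus\cI$, a set of size $M_B$. The message is independent of
$VB_{\cJ}$ by security. It is determined by $VB_{[K_B]}$, because $V$ contains at
least $K$ storage systems. Since conditioning cannot increase entropy,
\[
\lambda_0=I(Y_0;B_{\cI}\mid VB_{\cJ})\le H(B_{\cI}\mid VB_{\cJ})
\le\sum_{t\in\cI}\epsilon_t\le\frac d{K_B}H(B_{[K_B]}\mid V)
\le\frac d{K_B}H(U\mid V).
\]
By randomness recovery and decodability, $U$ is a function of $Y_{[N]}$. Thus
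$\theta\le H(U\mid V)\le H(Y_{\cK}\mid V)$. Averaging over $\cK$ gives
\[
\theta\le H(U)+g_M-h_M,\qquad \theta\le h_N-h_M .
\]
Concavity and $N-M=K$ give
$h_M-h_K\ge\frac{M-K}{K}(h_N-h_M)\ge\frac{M-K}{K}\theta$. Therefore
$H(U)+g_M\ge h_M+\theta\ge h_K+\frac MK\theta$, which is \eqref{eq:lower} with $c=1$.

\subsection{Proof of the $\cR_1$ Bound}
Subtract \eqref{eq:upper} from \eqref{eq:lower}. The constant $c$ cancels, and
$h_K\le K$ gives
\[
\lambda_0+N_B\lambda_B=H(U)\ge\frac{2M}{K}\,\theta-\frac{M-K}{K}\,h_K
\ge\frac{2MK_B}{Kd}\,\lambda_0-(N-2K).
\]
That is, $(2MK_B-Kd)\lambda_0\le Kd\,(N-2K+N_B\lambda_B)$. Since
$2MK_B-Kd=2K_B(N-2K)+KN_B$, this is the inequality defining $\cR_1$. \hfill\qed

\section{Conclusion}
The capacity theorem of \cite{SJ} follows from one chain-rule inequality, two
elementary codes and one concatenation. Together with Theorem~\ref{thm:tight}, it
determines the capacity regions of $\QS$ and $\CS$ for all parameters and shows
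that they are equal. Two questions from \cite{SJ} are not answered here.
\begin{enumerate}
\item Our codes use a field that grows with the parameters. What can be stored
when the dimensions of the systems are fixed and small?
\item The two converse proofs coincide except at \eqref{eq:lower}, where randomness
recovery takes the place of weak monotonicity. Is there a general rule that
transfers converse bounds between the two problems?
\end{enumerate}

\end{document}
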